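\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathcal T}}
\def\size{{\operatorname{size}}}
\def\dist{{\operatorname{dist}}}

\begin{document}
\title{On the bilinear Rubio de Francia square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the bilinear Rubio de Francia inequality for arbitrary intervals is false. For $N$ intervals and exponents in the local $L^2$ range, the best constant has order $(\log N)^{1/2}$ for smooth cutoffs, and lies between $(\log N)^{1/2}$ and $(\log N)^{3/2}$ for sharp cutoffs.
\end{abstract}

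\maketitle

\section{Introduction}

Write $\widehat f(\xi)=\int f(x)e^{-ix\xi}dx$. To a bounded function $m$ on $\R$ we attach the linear multiplier $T_m$ and the bilinear multiplier
$$B_m(f,g)(x):=\frac1{4\pi^2}\iint m(\xi-\xi')\widehat f(\xi)\widehat g(\xi')e^{ix(\xi+\xi')}d\xi\, d\xi'.$$
Let $\Omega$ be a collection of disjoint bounded intervals. A smooth function $m_\omega$ is \emph{adapted} to $\omega$ if it vanishes outside $\omega$ and $\|\partial^jm_\omega\|_\infty\le|\omega|^{-j}$ for $0\le j\le 10$. The sharp and the smooth bilinear square functions are
$$S_\Omega(f,g):=\Big(\sum_{\omega\in\Omega}|B_{1_\omega}(f,g)|^2\Big)^{1/2},\qquad \tilde S_\Omega(f,g):=\Big(\sum_{\omega\in\Omega}|B_{m_\omega}(f,g)|^2\Big)^{1/2},$$
where each $m_\omega$ is adapted to $\omega$. Throughout, $1/r=1/p+1/q$. The \emph{local $L^2$ range} is given by $2<p,q<\infty$ and $r<2$.

Rubio de Francia \cite{RdF} proved that the linear square function $(\sum_\omega|T_{1_\omega}f|^2)^{1/2}$ is bounded on $L^p$, $2\le p<\infty$, uniformly in $\Omega$. The bilinear theory began with Lacey \cite{La}, who treated smooth cutoffs to translates of one interval; see also \cite{MS}, \cite{BS}. For sharp cutoffs we have the following result.

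\begin{theorem}[\cite{Be1}]
If the intervals in $\Omega$ have equal lengths and are equally spaced, then $\|S_\Omega(f,g)\|_r\lesssim\|f\|_p\|g\|_q$ in the local $L^2$ range.
\end{theorem}

The basic open problem in this area has been to remove the assumption on $\Omega$.

\begin{question}\label{Q}
Is $S_\Omega$, or at least $\tilde S_\Omega$, bounded in the local $L^2$ range uniformly in $\Omega$?
\end{question}

For $N\ge2$, let $C_N(p,q)$ and $\tilde C_N(p,q)$ be the suprema of the $L^p\times L^q\to L^r$ norms of $S_\Omega$ and $\tilde S_\Omega$ over all collections of at most $N$ intervals and all adapted cutoffs. Benea and Bernicot \cite{BB} studied a related operator, in which the strips $\xi-\xi'\in\omega$ are replaced by arbitrary squares and $l^2$ is replaced by $l^u$, $u>2$. The closest work is the recent paper \cite{Be2}, which obtains $\tilde C_N(p,q)\lesssim_\epsilon N^\epsilon$ in the local $L^2$ range and lists sharp cutoffs among the remaining questions.

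We answer Question \ref{Q} in the negative, for all exponents.

\begin{theorem}\label{lower}
For all $0<p,q\le\infty$, both $C_N(p,q)$ and $\tilde C_N(p,q)$ are $\gtrsim(\log N)^{1/2}$.
\end{theorem}

For smooth cutoffs this is the exact order, and we also find the exact order when one exponent drops below $2$.

\begin{theorem}\label{smooth}
In the local $L^2$ range, $\tilde C_N(p,q)\sim(\log N)^{1/2}$. If $1<p<2<q<\infty$, then $\tilde C_N(p,q)\sim N^{1/p-1/2}$.
\end{theorem}

With sharp cutoffs, each term of the square function is as singular as the bilinear Hilbert transform. The loss is nevertheless only logarithmic.

\begin{theorem}\label{sharp}
In the local $L^2$ range, $C_N(p,q)\lesssim(\log N)^{3/2}$. If $1<p<2<q<\infty$, then for each $\epsilon>0$
$$N^{1/p-1/2}\lesssim C_N(p,q)\lesssim N^{1/p-1/2+\epsilon}.$$
\end{theorem}

Implicit constants depend only on the exponents and on $\epsilon$. We do not determine the exact power of the logarithm for sharp cutoffs, and we prove no upper bounds when $r\ge2$ or $p,q\le2$.

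The last theorem is strong enough to give a bilinear version of the multiplier theorem of Coifman, Rubio de Francia and Semmes \cite{CRS}, with the optimal variation exponent. Let $\|m\|_{V^s}$ be the sum of $\|m\|_\infty$ and the $s$-variation of $m$ on $\R$. For multiplier theorems of H\"ormander type in this setting, see \cite{BD}.

\begin{corollary}\label{cor}
If $1\le s<2$, then $\|B_m(f,g)\|_r\lesssim\|m\|_{V^s}\|f\|_p\|g\|_q$ in the local $L^2$ range. There is $m\in V^2$ for which $B_m$ is unbounded from $L^p\times L^q$ to $L^r$ for all $p,q$.
\end{corollary}

The upper bounds rest on a standard time-frequency method, with an exceptional set as in Demeter's work \cite{De} on multi-frequency maximal multipliers in $L^p$, $p<2$. One expands in wave packets, replaces the norm below $L^2$ by a local $L^2$ norm, and sorts the wave packets by size. Off an exceptional set the largest size is controlled by the maximal function, and the number $N$ of frequencies enters only through a crude count. We combine this with an observation used for the ``columns'' of \cite{BB}: one frequency of $f$ interacts, through disjoint strips, with disjoint frequency intervals of $g$.

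\section{Why a logarithm is needed}\label{s:lower}

The linear square function is unbounded on $L^\infty$. The bilinear one inherits this defect at every exponent, because for $f(x)=g(x)=e^{ix^2}$ the function $y\mapsto f(x-y)g(x+y)$ is the same chirp for all $x$, up to a phase. Testing on Gaussians is a known device for bilinear multipliers, see \cite{Bl}. The same rate $(\log N)^{1/2}$ governs the square variation of linear Fourier sums \cite{LL}.

Fix a bump $\rho\ge0$ adapted to $[-\frac12,\frac12]$ and equal to a positive constant on $[-\frac14,\frac14]$. Put $\rho_\omega(\zeta):=\rho((\zeta-c_\omega)/|\omega|)$, where $c_\omega$ is the center of $\omega$.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $z=\varepsilon+i$ with $0<\varepsilon\le1$, and let
$$\widehat f(\xi)=e^{-z\xi^2},\qquad f(x)=(4\pi z)^{-1/2}e^{-x^2/4z}.$$
Since $\xi^2+\xi'^2=\frac12(\xi+\xi')^2+\frac12(\xi-\xi')^2$, the integral defining $B_m(f,f)$ factors. Comparing with the case $m=1$ gives
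\begin{equation}\label{gauss}
B_m(f,f)=f^2\cdot\Big(\frac z{2\pi}\Big)^{1/2}\int m(\zeta)e^{-z\zeta^2/2}d\zeta.
\end{equation}
As $|f|$ is a Gaussian, $\|f^2\|_r=c_{p,q}\|f\|_p\|f\|_q$ with $c_{p,q}>0$ independent of $\varepsilon$.

Take $\varepsilon=1/N$ and
$$\omega_n:=[\sqrt n,\sqrt{n+1}),\qquad 1\le n\le N.$$
On $\omega_n$ the function $e^{-z\zeta^2/2}$ has modulus at least $1/e$, and its argument varies by $1/2$. So for $m=1_{\omega_n}$ or $m=\rho_{\omega_n}$, the integral in \eqref{gauss} has modulus $\gtrsim|\omega_n|\sim n^{-1/2}$. Both square functions are therefore $\gtrsim(\sum_{n\le N}1/n)^{1/2}|f|^2$.
\end{proof}

The same function shows that the restriction $u>2$ in \cite{BB} cannot be dropped.

\begin{proposition}
For no $p,q$ is the operator $(\sum_{I\times I'}|T_{\rho_I}f\cdot T_{\rho_{I'}}g|^2)^{1/2}$ bounded from $L^p\times L^q$ to $L^r$ uniformly over collections of disjoint squares $I\times I'$.
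\end{proposition}

\begin{proof}
Keep $f$ and $\omega_n$ as above, and let $\delta_n=1/(10\sqrt n)$. For $n\le N$ and $j\in\Z$, let $I'$ and $I$ have length $\delta_n$ and centers $j\delta_n$ and $j\delta_n+c_{\omega_n}$. The square $I\times I'$ lies in the strip $\xi-\xi'\in\omega_n$, so all these squares are disjoint.

Let $|x|\le\sqrt N$. For each $n$ there are $\gtrsim n$ values of $j$ with $|2j\delta_n-x|\le\sqrt n$. For these, the phase $x\xi-\xi^2$ varies by at most $0.4$ on each of $I$ and $I'$, and $e^{-\varepsilon\xi^2}\gtrsim1$ there. Hence $|T_{\rho_I}f(x)T_{\rho_{I'}}f(x)|\gtrsim1/n$. The square function is thus $\gtrsim(\log N)^{1/2}$ on $[-\sqrt N,\sqrt N]$, while $\|f\|_p\|f\|_q\sim N^{1/2r}$.
\end{proof}

Below $L^2$ the obstruction is the familiar one, as in \cite{De}.

\begin{proposition}\label{power}
If $1<p<2$, then both $C_N(p,q)$ and $\tilde C_N(p,q)$ are $\gtrsim N^{1/p-1/2}$.
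\end{proposition}

\begin{proof}
Let $g\neq0$ be a Schwartz function with spectrum in $[-\frac18,\frac18]$, and let $f(x)=g(x)\sum_{n=1}^Ne^{inx}$. Then $\|f\|_p\lesssim N^{1-1/p}$. For the unit intervals centered at $1,\dots,N$, with sharp cutoffs or with the cutoffs $\rho_\omega$, the square function is a constant multiple of $N^{1/2}|g|^2$.
\end{proof}

Here is the plan for the upper bounds. The wave packets of $f$ with coefficients of size $\sigma$ lie in trees of total length $\sigma^{-2}\|f\|_2^2$. Each tree contributes $\sigma^2$ times its length to the squared $L^2$ norm, whatever the number of intervals. So every dyadic $\sigma$ contributes the same amount, and it remains to see that only $O(\log N)$ values of $\sigma$ matter.

The difficulty with sharp cutoffs is that an endpoint of $\omega$ is active at infinitely many scales, and may have many other endpoints just outside $\omega$. The frequencies of $g$ selected by a tree are then no longer disjoint. We restore disjointness by using lopsided trees, which see only the inner side of each endpoint.

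\section{Some Bessel inequalities}

For $y\in\R$ and $t>0$ define
$$w_{y,t}(x):=\Big(1+\frac{|x-y|^2}{t^2}\Big)^{-1},\qquad A_{y,t}(u):=\frac1t\int|u|^2w_{y,t}.$$
If $|x_0-y|\le t$, then $A_{y,t}(u)\lesssim M(|u|^2)(x_0)$, where $M$ is the Hardy--Littlewood maximal operator.

\begin{lemma}\label{bessel}
Let $(m_a)$ be a family of multipliers indexed by a measure space, with
$$\sup_\zeta\int\big(|m_a(\zeta)|^2+s^{-2}|m_a'(\zeta)|^2\big)d\mu(a)\lesssim1.$$
Then $\int A_{y,s}(T_{m_a}g)\,d\mu(a)\lesssim A_{y,s}(g)$.
\end{lemma}

\begin{proof}
We may take $y=0$. Write $g=(1-ix/s)u$, so that $\|u\|_2^2=sA_{0,s}(g)$. Then
$$T_mg=(1-ix/s)T_mu-s^{-1}T_{m'}u.$$
Hence $|T_mg|w_{0,s}^{1/2}\le|T_mu|+s^{-1}|T_{m'}u|$, and Plancherel's theorem finishes the proof.
\end{proof}

Fix a Schwartz function $\phi$ such that $\widehat\phi$ is even, nonnegative, supported in $(-2^{-16},2^{-16})$ and positive at $0$. The wave packet transform of $u$ is
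$$Wu(y,\eta,t):=\int u(x)e^{i\eta(y-x)}\frac1t\phi\Big(\frac{y-x}t\Big)dx=T_{\widehat\phi(t(\cdot-\eta))}u(y).$$

\begin{lemma}\label{onescale}
For all $y$ and $t$,
$$t\int|Wu(y,\eta,t)|^2d\eta=\frac{2\pi}t\int|u(x)|^2\Big|\phi\Big(\frac{y-x}t\Big)\Big|^2dx\lesssim A_{y,t}(u).$$
If the points $\eta_j$ are $1/t$-separated, then $\sum_j|Wu(y,\eta_j,t)|^2\lesssim A_{y,t}(u)$.
\end{lemma}

\begin{proof}
We have $Wu(y,\eta,t)=\widehat v(\eta)$ with $v(x)=u(y+x)t^{-1}\phi(-x/t)$. Apply Plancherel's theorem, using for the second claim that $\sum_j|\widehat v(\eta_j)|^2\lesssim t\|\widehat v\|_2^2+t^{-1}\|\widehat v\,'\|_2^2$.
\end{proof}

\section{Time-frequency preliminaries}\label{s:tf}

We work in $X:=\R\times\R\times(0,\infty)$ with the measure $dy\,d\eta\,dt$. Tents play the role of trees.

\begin{definition}
The \emph{tent} $T=T(x,\xi,s)$ consists of the points $(y,\eta,t)$ with $t\le s$, $|y-x|\le s-t$ and $|t(\eta-\xi)|\le1$. The \emph{lopsided tent} $T^-(x,\xi,s)$ is defined in the same way, with the last condition replaced by
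$$-1.9\le t(\eta-\xi)\le0.1.$$
We write $x_T,\xi_T,s_T$ for the parameters of either tent.
\end{definition}

Let $(\alpha,\beta)$ be one of the pairs $(1,0)$, $(1,\frac16)$, $(2,\frac16)$, let $\lambda\in\R$, and set
\begin{equation}\label{U}
U(y,\eta,t):=Wu(y,\alpha\eta-\lambda-\beta/t,t).
\end{equation}

\begin{definition}
The \emph{$U$-core} of a tent $T$ is the part of $T$ where $|\alpha t(\eta-\xi_T)-\beta|\le2^{-8}$. For $Y\subset X$ put
$$\size(U,Y):=\sup_T\Big[\sup_{T\cap Y}|U|+\Big(\frac1{s_T}\int_{(T\setminus U\text{-core})\cap Y}|U|^2\Big)^{1/2}\Big].$$
When $(\alpha,\beta)=(1,0)$, we define $\size^-(U,Y)$ in the same way using lopsided tents.
\end{definition}

We need the generalized Carleson embedding theorem of Do and Thiele.

\begin{theorem}[{\cite[Theorem 5.1]{DT}}]\label{DT}
We have $\size(U,X)\lesssim\|u\|_\infty$. For each $\sigma>0$ there is a countable collection $\T_\sigma$ of tents such that
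\begin{equation}\label{count}
\sum_{T\in\T_\sigma}s_T\lesssim\sigma^{-2}\|u\|_2^2,\qquad\size\Big(U,X\setminus\bigcup\T_\sigma\Big)\le\sigma.
\end{equation}
When $(\alpha,\beta)=(1,0)$, the same holds for $\size^-$ and lopsided tents.
\end{theorem}

These are the cases $p=\infty$ and $p=2$ of the cited theorem, with $b=2^{-8}$. After the change of variable in \eqref{U}, our tents become the tents $T_{1/\alpha,\beta/\alpha}$ of \cite{DT}. The lopsided tents are the tents $T_{1,0.9}$.

Let $\sigma$ range over the powers of $2$, and take $\T_\sigma=\emptyset$ when $\sigma\ge C\|u\|_\infty$. The \emph{$\sigma$-stratum} of $U$ is
$$\bigcup\T_\sigma\setminus\bigcup_{\sigma'>\sigma}\bigcup\T_{\sigma'}.$$
It is covered by $\T_\sigma$, and $U$ has size at most $2\sigma$ on it. On the complement of the strata with $\sigma>\sigma_0$, the size is at most $2\sigma_0$. Outside all the strata, $U=0$. \emph{Lopsided strata} are defined similarly.

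\medskip
The following notation stays in force in Sections \ref{s:smooth} and \ref{s:sharp}. The sets $E_0,E_1,E_2$ have finite positive measure, $|E_0|=1$, and
$$|f|\le1_{E_1},\qquad|g|\le1_{E_2},\qquad a_i:=\min(1,|E_i|).$$
The exceptional set is
$$E:=\{M1_{E_1}>C|E_1|\}\cup\{M1_{E_2}>C|E_2|\},$$
with $C$ so large that $|E|\le\frac12$. Off $E$ we have $M1_{E_i}\lesssim a_i$. Let
$$D:=\{(y,t):\dist(y,E^c)\le t\}.$$
Then
\begin{equation}\label{good}
A_{y,t}(f)\lesssim a_1,\qquad A_{y,t}(g)\lesssim a_2\qquad\text{for }(y,t)\in D.
\end{equation}
If a tent $T$ contains a point with $(y,t)\in D$, then $(x_T,s_T)\in D$. Finally, put $t_\omega:=10/|\omega|$.

\begin{lemma}\label{interp}
Let $S$ denote either square function. Suppose that for three non-collinear points $(1/p_i,1/q_i)\in(0,1)^2$, and for all data as above with $\#\Omega\le N$,
\begin{equation}\label{rwt}
\int_{E_0\setminus E}S(f,g)\le K_i|E_1|^{1/p_i}|E_2|^{1/q_i}.
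\end{equation}
If $(1/p,1/q)=\sum\theta_i(1/p_i,1/q_i)$ with $\theta_i>0$ and $\sum\theta_i=1$, then $\|S(f,g)\|_r\lesssim\prod K_i^{\theta_i}\|f\|_p\|g\|_q$ for all $f,g$. At any of the three points, \eqref{rwt} may be replaced by a strong type bound with constant $K_i$.
\end{lemma}

\begin{proof}
The class of square functions is invariant under dilations. Take $E_0$ to be a subset of a level set of $S(f,g)$, dilated to have measure $1$. Then \eqref{rwt} gives restricted weak type at $(p_i,q_i)$ with constant $2K_i$. Now apply the multilinear Marcinkiewicz theorem of \cite{GLLZ}, in which the resulting constant is a multiple of $\prod K_i^{\theta_i}$.
\end{proof}

Since $B_m(f,g)=B_{m(-\cdot)}(g,f)$, in the local $L^2$ range we may assume $|E_1|\le|E_2|$ when proving \eqref{rwt}. In that case
\begin{equation}\label{open}
(a_2|E_1|)^{1/2}\big(1+|\log|E_1||+|\log|E_2||\big)^{3/2}\lesssim|E_1|^{1/p}|E_2|^{1/q}.
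\end{equation}
To check this, consider separately $|E_2|\le1$, $|E_1|\le1\le|E_2|$ and $1\le|E_1|$, and use $1/p,1/q<1/2<1/p+1/q$.

\section{A local $L^2$ estimate for smooth cutoffs}\label{s:smooth}

\begin{proposition}\label{local}
If $\#\Omega\le N$, then
$$\int_{E^c}\tilde S_\Omega(f,g)^2\lesssim a_2|E_1|\log(1+Na_1).$$
\end{proposition}

\begin{proof}
We first reduce to the case where the dilates $4\omega$ are disjoint. Use a smooth Whitney partition of each $\omega$ into intervals $\omega_{j,i}$, $j\ge0$, $1\le i\le C$. These have length $\sim2^{-j}|\omega|$, lie within $O(2^{-j}|\omega|)$ of $\partial\omega$, and satisfy $4\omega_{j,i}\subset\omega$. By Taylor's formula at the endpoints, the corresponding piece of $m_\omega$ is $O(2^{-j})$ times a function adapted to $\omega_{j,i}$. The triangle inequality over $(j,i)$ gives the reduction.

\medskip
\emph{Step 1: localization.} Let $F:=Wf$ and
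$$F^*(y,\eta,t):=\sup_z|F(z,\eta,t)|\Big(1+\frac{|z-y|}t\Big)^{-1}.$$
We have $F^*(y,\eta,t)\lesssim Mf(x_0)$ whenever $|x_0-y|\le t$. In particular, $F^*\le Ka_1$ for $(y,t)\in D$, where $K$ is an absolute constant.

Fix $\omega$ and write $t=t_\omega$. Let $\chi$ be a Schwartz function with spectrum in $[-1,1]$ and $|\chi|\ge1$ on $[-1,1]$. Put $\chi_{y,t}(x)=\chi((x-y)/t)$. Then
$$\int_{E^c}|B_{m_\omega}(f,g)|^2\le\int_{(y,t)\in D}\frac1t\|\chi_{y,t}B_{m_\omega}(f,g)\|_2^2\,dy.$$
Since $f=c\,t\int F(\cdot,\eta,t)d\eta$, we have
$$B_{m_\omega}(f,g)=c\,t\int u_\eta\,d\eta,\qquad u_\eta:=B_{m_\omega}(F(\cdot,\eta,t),g).$$
The spectrum of $\chi_{y,t}u_\eta$ lies within $O(1/t)$ of $2\eta-c_\omega$. By Plancherel and Cauchy--Schwarz,
$$\|\chi_{y,t}B_{m_\omega}(f,g)\|_2^2\lesssim t\int\|\chi_{y,t}u_\eta\|_2^2\,d\eta.$$

Let $\theta$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Let $g_{\omega,\xi}$ be the image of $g$ under the multiplier $\theta((\xi-\zeta-c_\omega)/|\omega|)$, which is supported in $\xi-4\omega$. If $|\xi-\eta|\le1/t$, then replacing $g$ by $g_{\omega,\xi}$ does not change $u_\eta$. Thus
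$$u_\eta(x)=\int F(x-z,\eta,t)\,g_{\omega,\xi}(x+z)\,\check m_\omega(z)\,dz,$$
where $|\check m_\omega(z)|\lesssim t^{-1}(1+|z|/t)^{-10}$. We have
$$|\chi_{y,t}(x)F(x-z,\eta,t)|\lesssim F^*(y,\eta,t)\,w_{y,t}^{1/2}(x+z)\,(1+|z|/t)^2.$$
Minkowski's inequality now bounds $t^{-1}\|\chi_{y,t}u_\eta\|_2^2$ by a multiple of $F^*(y,\eta,t)^2A_{y,t}(g_{\omega,\xi})$. Altogether,
\begin{equation}\label{main}
\int_{E^c}\tilde S_\Omega(f,g)^2\lesssim\sum_\omega\iint_{(y,t_\omega)\in D}F^*(y,\eta,t_\omega)^2\inf_{|\xi-\eta|\le1/t_\omega}A_{y,t_\omega}(g_{\omega,\xi})\,t_\omega\,d\eta\,dy.
\end{equation}
We split the right side according to the value of $F^*$.

\medskip
\emph{Step 2: small values.} Let $\sigma_0=\min(1/N,Ka_1)$. Where $F^*\le\sigma_0$, take $\xi=\eta$. Lemma \ref{bessel} and \eqref{good} give $t_\omega\int A_{y,t_\omega}(g_{\omega,\eta})d\eta\lesssim a_2$. By the weak $(1,1)$ bound for $M$, this region contributes
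$$\lesssim Na_2\int\min(\sigma_0,Mf)^2\lesssim N\sigma_0a_2|E_1|\lesssim a_2|E_1|\log(1+Na_1).$$

\medskip
\emph{Step 3: one dyadic value.} The set $\{F^*>\sigma\}$ can be covered by tents with $\sum s_T\lesssim\sigma^{-2}|E_1|$. Indeed, if $F^*(y,\eta,t)>\sigma$, then $|F(z,\eta,t)|>2^{j-1}\sigma$ for some $j\ge0$ and some $z$ with $|z-y|\le2^jt$. By \eqref{count}, $(z,\eta,t)$ lies in a tent $T(x,\xi,s)\in\T_{2^{j-1}\sigma}$. Then $(y,\eta,t)\in T(x,\xi,2^{j+1}s)$, and the lengths of all these enlarged tents add up to $O(\sigma^{-2}|E_1|)$.

Fix a tent $T=T(x,\xi,s)$ of this cover. We may assume $(x,s)\in D$. For points of $T$ we use this $\xi$ in \eqref{main}. If $t\le s$, then
$$\frac1t\int_{|y-x|\le s}w_{y,t}\,dy\lesssim w_{x,s}.$$
So the part of $T$ where $F^*\le2\sigma$ contributes
$$\lesssim\sigma^2s\sum_{\omega:\,t_\omega\le s}A_{x,s}(g_{\omega,\xi})\lesssim\sigma^2sA_{x,s}(g)\lesssim\sigma^2s\,a_2.$$
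Here Lemma \ref{bessel} applies because the intervals $\xi-4\omega$ are disjoint and have length $\gtrsim1/s$.

Summing over the tents, the region $\sigma<F^*\le2\sigma$ contributes $O(a_2|E_1|)$. The values $\sigma=2^j\sigma_0<Ka_1$, $j\ge0$, number $O(\log(1+Na_1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
The lower bounds were proved in Section \ref{s:lower}. Since $|E_0|=1$, the left side of \eqref{rwt} is at most the $L^2(E^c)$ norm of $\tilde S_\Omega(f,g)$. In the local $L^2$ range, Proposition \ref{local} and \eqref{open} therefore give \eqref{rwt} with constant $O((\log N)^{1/2})$.

If $1<p<2<q$, then $\log(1+Na_1)\lesssim(N|E_1|)^{2/p-1}$ and $a_2\le|E_2|^{2/q}$. This gives \eqref{rwt} with constant $O(N^{1/p-1/2})$.

Both ranges are open, and the exponent of $N$ is affine in $1/p$. Lemma \ref{interp} gives the strong type bounds with the same constants.
\end{proof}

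\section{Proof of Theorem \ref{sharp}}\label{s:sharp}

Let $R$ be the least power of $2$ exceeding
$$N\big(2+|E_1|+|E_1|^{-1}+|E_2|+|E_2|^{-1}\big),$$
and put
$$L:=\log R,\qquad\Gamma:=a_2|E_1|\ge R^{-2},\qquad\tau_0:=R^{-9},\qquad\sigma_0:=R^{-11}.$$
We will show that
\begin{equation}\label{goal}
\int_{E_0\setminus E}S_\Omega(f,g)\lesssim L^{3/2}\Gamma^{1/2}.
\end{equation}
By \eqref{open} and Lemma \ref{interp}, this proves the first assertion of the theorem.

\subsection*{The model form}
Let $\lambda_\omega$ be the left endpoint of $\omega$. The function
$$k(z):=\int\widehat\phi(v)\widehat\phi(v-z)\widehat\phi(2v-z)\,dv$$
is nonnegative, not identically zero, and supported in $|z|\le2^{-15}$. For a suitable $c>0$, the function
$$m_\omega^+(\zeta):=c\int_{t_\omega}^\infty k\big(t(\zeta-\lambda_\omega)-\tfrac16\big)\frac{dt}t$$
equals $1$ on $(\lambda_\omega,\lambda_\omega+|\omega|/100)$. It vanishes outside $(\lambda_\omega,\lambda_\omega+|\omega|/50)$, and it is smooth away from $\lambda_\omega$. Let $m_\omega^-$ be its reflection about $c_\omega$. Then $1_\omega-m_\omega^+-m_\omega^-$ agrees almost everywhere with a fixed multiple of an adapted function, so Proposition \ref{local} handles it. Complex conjugation of $f$ and $g$ exchanges left and right endpoints. Hence it suffices to treat the functions $m^+_\omega$.

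Let $(h_\omega)$ satisfy $\sum_\omega|h_\omega|^2\le1_{E_0\setminus E}$, and define
\begin{align*}
F(y,\eta,t)&:=Wf(y,\eta,t),\\
G_\omega(y,\eta,t)&:=Wg\big(y,\eta-\lambda_\omega-\tfrac1{6t},t\big),\\
H_\omega(y,\eta,t)&:=Wh_\omega\big(y,2\eta-\lambda_\omega-\tfrac1{6t},t\big).
\end{align*}
Apply Plancherel in $y$, and then substitute $v=t(\xi-\eta)$, where $\xi$ is the frequency variable of $f$. This gives
$$\int B_{m_\omega^+}(f,g)\,\overline{h_\omega}=c'\int_{t_\omega}^\infty\iint FG_\omega\overline{H_\omega}\,dy\,d\eta\,dt.$$
By duality, it is enough to prove
\begin{equation}\label{form}
\sum_\omega\int_{t\ge t_\omega}|FG_\omega H_\omega|\lesssim L^{3/2}\Gamma^{1/2}.
\end{equation}

All three functions have size $O(1)$. In terms of $t(\eta-\xi_T)$, their cores in a tent $T$ lie within $2^{-8}$ of
$$0\quad(F),\qquad\tfrac1{12}\quad(H_\omega),\qquad\tfrac16\quad(G_\omega).$$
So the cores are disjoint. Moreover, the $H_\omega$-core lies in the lopsided tent $T^-$ with the same parameters, while the $G_\omega$-core does not meet $T^-$.

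Suppose that $F,G_\omega,H_\omega$ have sizes at most $\sigma,\varrho,\tau$ on a set $Y$. At each point of $T$, at least two of the three functions are outside their cores. Hence
\begin{equation}\label{tree}
\int_{T\cap Y}|FG_\omega H_\omega|\lesssim\sigma\varrho\tau s_T,\qquad\int_{T\cap Y}|FG_\omega|^2\lesssim\sigma^2\varrho^2s_T.
\end{equation}

The disjointness of the intervals enters through the next lemma.

\begin{lemma}\label{column}
At every point of $X$,
\begin{equation}\label{col1}
\sum_{\omega:\,t_\omega\le t}|G_\omega(y,\eta,t)|^2\lesssim A_{y,t}(g).
\end{equation}
For every lopsided tent $T^-=T^-(x,\xi,s)$,
\begin{equation}\label{col2}
\sum_\omega\int_{T^-\cap\{t\ge t_\omega\}}|G_\omega|^2\lesssim sA_{x,s}(g).
\end{equation}
\end{lemma}

\begin{proof}
The points $\lambda_\omega$ with $t_\omega\le t$ are $1/t$-separated, so \eqref{col1} follows from Lemma \ref{onescale}.

For \eqref{col2}, note that $G_\omega(\cdot,\eta,t)$ is the image of $g$ under the multiplier
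$$\zeta\mapsto\widehat\phi\big(t(\zeta-\eta+\lambda_\omega)+\tfrac16\big).$$
We apply Lemma \ref{bessel} to these multipliers. They are indexed by $\omega$, by $t\in[t_\omega,s]$, and by $\eta$ with $-1.9\le t(\eta-\xi)\le0.1$, and the measure is $d\eta\,dt$ for each $\omega$. Their derivatives are $O(s)$.

Fix $\zeta$. If it lies in the support of one of the multipliers, then
$$0.06\le t(\xi-\zeta-\lambda_\omega)\le2.1.$$
Since $t\ge10/|\omega|$, this forces $\xi-\zeta\in\omega$, so $\omega$ is determined by $\zeta$. It also confines $t$ to an interval of bounded logarithmic length. For each such $t$, the variable $\eta$ lies in an interval of length $O(1/t)$. The hypothesis of Lemma \ref{bessel} follows. Its conclusion gives \eqref{col2}, because $w_{x,s}\gtrsim1$ on $[x-s,x+s]$.
\end{proof}

We now prove \eqref{form} in four steps.

\subsection*{Step 1: points outside $D$}
Suppose $d:=\dist(y,E^c)>t$. Then $A_{y,t}(u)\le(d/t)A_{y,d}(u)$ and $(y,d)\in D$. The functions $h_\omega$ are supported in $E^c$, so Lemma \ref{onescale} gives
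$$\sum_\omega t\int|H_\omega|^2d\eta\lesssim(t/d)^{10}.$$
By Cauchy--Schwarz in $\omega$ and in $\eta$, together with \eqref{col1}, Lemma \ref{onescale} and \eqref{good},
$$\sum_{\omega:\,t_\omega\le t}t\int|FG_\omega H_\omega|\,d\eta\lesssim(a_1a_2)^{1/2}(t/d)^4.$$
Integrating against $dt/t$ over $t<d$, and then over $y\in E$, we get $O(\Gamma^{1/2})$.

It remains to treat the regions $X_\omega:=\{(y,\eta,t):t\ge t_\omega,\ (y,t)\in D\}$.

\subsection*{Step 2: small strata of $H_\omega$}
Fix $\omega$, and intersect the $\sigma$-stratum of $F$, the $\varrho$-stratum of $G_\omega$ and the $\tau$-stratum of $H_\omega$. The intersection is covered by each of the three collections of tents. By \eqref{tree} and \eqref{count} it contributes
$$\lesssim\sigma\varrho\tau\min\big(\sigma^{-2}|E_1|,\varrho^{-2}|E_2|,\tau^{-2}\big)\le\big(\sigma\varrho\tau|E_1||E_2|\big)^{1/3}.$$
Sum over $\sigma,\varrho\lesssim1$, over $\tau\le\tau_0$ and over $\omega$. The total is
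$$\lesssim N(\tau_0R^2)^{1/3}\le R^{-1}\le\Gamma^{1/2}.$$

Let $Z_\omega$ be the part of $X_\omega$ lying in the strata of $H_\omega$ with $\tau>\tau_0$. There are $O(L)$ such values of $\tau$. Partition $Z_\omega$ into pieces $Y$, each contained in one $\tau$-stratum and in one tent $T_Y$ of the corresponding collection, with distinct pieces using distinct pairs $(\tau,T_Y)$. Write $\tau_Y$ and $s_Y$ for the stratum and for the length of that tent. Since $\sum_\omega\|h_\omega\|_2^2\le1$, \eqref{count} gives
\begin{equation}\label{hcount}
\sum_\omega\sum_Y\tau_Y^2s_Y\lesssim L,\qquad\sum_\omega\sum_Y\tau_Ys_Y\lesssim\tau_0^{-1},\qquad\sum_\omega\sum_Ys_Y\lesssim\tau_0^{-2}.
\end{equation}
Let $Z_\omega'$ be the union, over the pieces $Y$, of the intersection of $Y$ with the $H_\omega$-core of $T_Y$.

\subsection*{Step 3: outside the cores}
By the definition of size and \eqref{hcount},
$$\sum_\omega\int_{Z_\omega\setminus Z'_\omega}|H_\omega|^2\lesssim L.$$
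We claim that
\begin{equation}\label{FG}
\sum_\omega\int_{Z_\omega}|FG_\omega|^2\lesssim L\Gamma.
\end{equation}
By Cauchy--Schwarz, the sets $Z_\omega\setminus Z_\omega'$ then contribute $O(L\Gamma^{1/2})$ to \eqref{form}.

To prove the claim, consider first the $\sigma$-stratum of $F$ for some $\sigma>\sigma_0$. Let $T$ be one of the tents covering it. We may assume $(x_T,s_T)\in D$.

The part of $T$ where $t(\eta-\xi_T)\le0.1$ lies in $T^-$. There we use $|F|\le2\sigma$ and \eqref{col2}. The rest of $T$ avoids the $F$-core. There we use \eqref{col1}, and the fact that the integral of $|F|^2$ over that part of the stratum is $O(\sigma^2s_T)$. By \eqref{good}, both parts contribute $O(\sigma^2s_Ta_2)$. So the stratum contributes $O(\Gamma)$, and there are $O(L)$ such strata.

Outside these strata $F$ has size $O(\sigma_0)$. Apply the second inequality in \eqref{tree} to each $T_Y$. By \eqref{hcount}, this region contributes $O(\sigma_0^2\tau_0^{-2})=O(R^{-4})$. This proves \eqref{FG}.

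\subsection*{Step 4: the cores}
Here we use the lopsided strata $X^-_\sigma$ of $F$. The $H_\omega$-core of $T_Y$ lies in $T_Y^-$ and avoids the $F$-core. Therefore
$$\int_{Y\cap Z_\omega'\cap X_\sigma^-}|F|^2\lesssim\sigma^2s_Y.$$
Since $|H_\omega|\le2\tau_Y$ on $Y$, \eqref{hcount} gives
$$\sum_\omega\int_{Z_\omega'\cap X_\sigma^-}|FH_\omega|^2\lesssim L\sigma^2.$$
On the other hand, $X_\sigma^-$ is covered by lopsided tents of total length $O(\sigma^{-2}|E_1|)$. By \eqref{col2} and \eqref{good},
$$\sum_\omega\int_{X_\omega\cap X_\sigma^-}|G_\omega|^2\lesssim\sigma^{-2}\Gamma.$$
So each $\sigma$ contributes $O(L^{1/2}\Gamma^{1/2})$ to \eqref{form}. The values $\sigma>\sigma_0$ together contribute $O(L^{3/2}\Gamma^{1/2})$.

Outside these lopsided strata, $F$ has lopsided size $O(\sigma_0)$. The $H_\omega$-core of $T_Y$ also avoids the $G_\omega$-core. By Cauchy--Schwarz, the remaining part of $Y\cap Z'_\omega$ contributes $O(\sigma_0\tau_Ys_Y)$. By \eqref{hcount}, the total is $O(\sigma_0/\tau_0)=O(R^{-2})$. This completes the proof of \eqref{form}, and so of \eqref{goal}.

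\subsection*{The case $1<p<2<q<\infty$}
The lower bound is Proposition \ref{power}. For the upper bound, let $B:=B_{1_{(0,\infty)}}$. By the theorem of Lacey and Thiele \cite{LT}, $B$ maps $L^{p_1}\times L^q$ to $L^{r_1}$ whenever $p_1>1$ and $1/r_1=1/p_1+1/q<3/2$. Also,
$$B_{1_{(\lambda,\infty)}}(f,g)=e^{i\lambda x}B(e^{-i\lambda\cdot}f,g).$$
Fix $g$, and apply the Marcinkiewicz--Zygmund theorem on $l^2$-valued extensions to the linear operator $B(\cdot,g)$. This gives $C_N(p_1,q)\lesssim N^{1/2}$.

Now use Lemma \ref{interp} with the points
$$(1-\delta,\tfrac1q),\qquad(\tfrac12-\delta,\tfrac1q-\delta),\qquad(\tfrac12-\delta,\tfrac1q+\delta).$$
For small $\delta$, the last two are in the local $L^2$ range, and the first has weight $2/p-1+2\delta$. Hence $C_N(p,q)\lesssim N^{1/p-1/2+\delta}(\log N)^{3/2}$. Theorem \ref{sharp} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
We use the decomposition from \cite{CRS}. Assume $\|m\|_{V^s}=1$, and let $v(\zeta)\in[0,1]$ be the $s$-th power of the $s$-variation of $m$ on $(-\infty,\zeta]$. Then $|m(\zeta')-m(\zeta)|^s\le v(\zeta')-v(\zeta)$ for $\zeta<\zeta'$.

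The level sets of $\lfloor2^jv\rfloor$ form nested partitions $\Omega_j$ of $\R$ into at most $2^j+1$ intervals. Freezing $m$ at one point of each interval approximates $m$ within $2^{-j/s}$. Taking successive differences, we can write $m=\sum_{j\ge0}m_j$, where $m_j$ is constant on the intervals of $\Omega_j$ and $|m_j|\lesssim2^{-j/s}$.

By density we may assume that $f$ and $g$ have compact spectra, and so we may truncate the unbounded intervals. Cauchy--Schwarz and Theorem \ref{sharp} give
$$\|B_{m_j}(f,g)\|_r\lesssim2^{j(1/2-1/s)}(1+j)^{3/2}\|f\|_p\|g\|_q.$$
This is summable when $s<2$.

For $s=2$, take
$$m=\sum_{n\ge2}\frac{e^{in/2}}{\sqrt n\,\log n}\,1_{\omega_n},\qquad\omega_n=[\sqrt n,\sqrt{n+1}).$$
The coefficients are square summable, so $m\in V^2$. In the integral in \eqref{gauss}, every $\omega_n$ contributes a term with positive real part. For $n\le1/\varepsilon$ this real part is $\gtrsim1/(n\log n)$. The integral therefore tends to infinity as $\varepsilon\to0$, and $B_m$ is unbounded.
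\end{proof}

\begin{thebibliography}{GLLZ}

\bibitem[BD]{BD} L. Becker and P. Durcik, \emph{The shifted bilinear Hilbert transform}, arXiv:2603.20173.

\bibitem[BB]{BB} C. Benea and F. Bernicot, \emph{A bilinear Rubio de Francia inequality for arbitrary squares}, Forum Math. Sigma 4 (2016).

\bibitem[Be1]{Be1} F. Bernicot, \emph{$L^p$ estimates for non-smooth bilinear Littlewood--Paley square functions on $\R$}, Math. Ann. 351 (2011).

\bibitem[Be2]{Be2} F. Bernicot, \emph{On the boundedness for the bilinear quadratic functional given by arbitrary strips}, arXiv:2606.22134.

\bibitem[BS]{BS} F. Bernicot and S. Shrivastava, \emph{Boundedness of smooth bilinear square functions and applications to some bilinear pseudo-differential operators}, Indiana Univ. Math. J. 60 (2011).

\bibitem[Bl]{Bl} O. Blasco, \emph{Notes on the spaces of bilinear multipliers}, Rev. Un. Mat. Argentina 50 (2009).

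\bibitem[CRS]{CRS} R. Coifman, J. L. Rubio de Francia and S. Semmes, \emph{Multiplicateurs de Fourier de $L^p(\R)$ et estimations quadratiques}, C. R. Acad. Sci. Paris 306 (1988).

\bibitem[De]{De} C. Demeter, \emph{On some maximal multipliers in $L^p$}, Rev. Mat. Iberoam. 26 (2010).

\bibitem[DT]{DT} Y. Do and C. Thiele, \emph{$L^p$ theory for outer measures and two themes of Lennart Carleson united}, Bull. Amer. Math. Soc. 52 (2015).

\bibitem[GLLZ]{GLLZ} L. Grafakos, L. Liu, S. Lu and F. Zhao, \emph{The multilinear Marcinkiewicz interpolation theorem revisited: the behavior of the constant}, J. Funct. Anal. 262 (2012).

\bibitem[La]{La} M. Lacey, \emph{On bilinear Littlewood--Paley square functions}, Publ. Mat. 40 (1996).

\bibitem[LT]{LT} M. Lacey and C. Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. 149 (1999).

\bibitem[LL]{LL} A. Lewko and M. Lewko, \emph{Estimates for the square variation of partial sums of Fourier series and their rearrangements}, J. Funct. Anal. 262 (2012).

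\bibitem[MS]{MS} P. Mohanty and S. Shrivastava, \emph{A note on the bilinear Littlewood--Paley square function}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem[RdF]{RdF} J. L. Rubio de Francia, \emph{A Littlewood--Paley inequality for arbitrary intervals}, Rev. Mat. Iberoamericana 1 (1985).

\end{thebibliography}

\end{document}
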